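\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,a4wide}
\newcommand{\E}{\mathrm{E}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ave}{ave}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coroll}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]

\begin{document}
\title{\textsc{Large spectral density matrices\\ without low rank or sparsity assumptions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To estimate the spectral density matrix of $p$ time series from $T<p$ observations, one usually assumes that it is sparse, or becomes sparse after a few factors are removed. We show that absolute summability of the moving average coefficients of each series is enough. For linear processes with four moments and a spectrum bounded below, we construct a polynomial-time estimator that is consistent in Whittle loss per series, with a consistent inverse, whenever $\log p=o(T)$. The number, strength and overlap of the factors are unrestricted. Under a standard decay condition on the lags the rate is $(\log p/T)^{1/4}$ up to logarithmic factors, and it is $(\log p/T)^{(2-q)/4}$ under $l_q$ summability across shocks, $1\le q<2$. These exponents are optimal among polynomial-time estimators under the planted clique hypothesis. Unconditionally, $\log p=o(T)$ is necessary and square summability is not sufficient. The estimator also recovers the common component of a dynamic factor model with any number $o(p)$ of factors, with no eigen-gap and without estimating that number.
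\end{abstract}

\section{Introduction}

Most frequency domain methods for a panel of time series start from its spectral density matrix $\Sigma(\theta)$ or from the inverse. Whittle likelihoods, partial coherences, Wiener filters and dynamic principal components are examples \citep{Br01,FHLR00}. When the dimension $p$ exceeds the sample size $T$, the smoothed periodogram is singular and some structure must be imposed.

Two structures dominate the literature. The first is sparsity of the matrix or of its inverse \citep{BL08,SLKB18,FLLY19}. The second is a small number of common factors \citep{FHLR00,FL01}. They are combined by \citet{FLM13} for covariances and by \citet{BCO24} for autoregressive networks. \citet{BF21}, which is the starting point of this work, take $\Sigma(\theta)=L(\theta)+S(\theta)$, where $L(\theta)$ has fixed rank and $S(\theta)$ has at most of order $\sqrt p$ nonzeros per row. They need an eigen-gap and the incoherence condition of \citet{CSPW11}. Their unscaled error bounds vanish only if $T$ grows faster than a power of $p$.

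Large panels need not split in this way. Besides a few global shocks, they may contain regional, sectoral and local shocks, which act on unknown overlapping groups of every size. Think of $\sqrt p$ groups of about $\sqrt p$ series each, with $T$ much smaller than $\sqrt p$. There are then more diverging eigenvalues than observations, and more nonzeros per row than observations. So what has to be assumed for a large spectral density matrix to be estimable?

Our answer is a condition on one series at a time. Write $X_{it}=\sum_{k}\sum_{s\ge0}A_{s,ik}e_{k,t-s}$, with any number of shocks $e_{kt}$, and ask that
\begin{equation}\label{eq:sum}
\sum_{k}\sum_{s\ge 0}|A_{s,ik}|\le R\qquad\text{for every series } i,
\end{equation}
with the sum over lags converging uniformly. Nothing is assumed on how many series a given shock affects. We prove that \eqref{eq:sum} and a lower bound on the spectrum make $\Sigma(\theta)$ and its inverse estimable in polynomial time as soon as $\log p=o(T)$. We also find the best exponent that polynomial-time estimators can attain, assuming that planted cliques are hard to detect.

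The proof has three parts. First, under \eqref{eq:sum} a low rank plus sparse decomposition always exists, although its rank is proportional to $p$. Second, the gradient of the Whittle likelihood at any poor fit is correlated with the direction towards the sparse term, so the low rank term never has to be estimated. Third, such a direction can be learned in one pass over the data.

Condition \eqref{eq:sum} is not new. In static form it appears in the infinite factor model of \citet{CPT11}, where the goal is to estimate regression slopes. \citet{BBNW20} use it with more factors than observations. They recover the loadings, but need uncorrelated errors and two pure variables for each factor. Group factor methods start from a given partition of the series \citep[e.g.,][]{KPYZ26}. In dictionary learning, \citet{HM16} and \citet{BT19} avoid identifiability conditions, and they bound a reconstruction error rather than a loss for the covariance. The result closest in spirit is that of \citet{SGJ20}, who obtain consistency in Stein loss per variable for $\log p=o(T)$ with no sparsity assumption, for independent data with nonnegative partial correlations. We know of no earlier consistency result of this type under \eqref{eq:sum}, even for independent Gaussian data.

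Several tools are borrowed. The Gaussian likelihood in the covariance parametrization is studied by \citet{BiT11} and \citet{ZUR17}. Our algorithm combines the steps of \citet{FW56} with the exponentiated gradient method of \citet{KW97}; see \citet{AW17} for the link between the former and online learning. The hardness proof follows the line opened by \citet{BR13}, and uses the Gaussianization of \citet{MW15} and the random rotation of \citet{BBH18}.

Section \ref{sec:main} gives the estimator and the main theorem. Sections \ref{sec:model} and \ref{sec:cons} contain the general model and a finite sample bound. Section \ref{sec:opt} contains the lower bounds. All proofs are in the Appendix.

\subsection*{Notation}
We write $M^\dag$ for the conjugate transpose, $\|M\|_2$ and $\|M\|_F$ for the spectral and Frobenius norms, and $\preceq$ for the semidefinite order. For vectors, $|x|_q$ is the $l_q$ norm, $|x|=|x|_2$, and $\one_i$ is the $i$th basis vector. For a matrix function $F(\theta)=\sum_sF_s\ee^{-\ii s\theta}$, always with real coefficients, we set
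\[
\|F\|_W=\max_i\sum_{k,s}|F_{s,ik}| .
\]
The letters $C,c$ denote positive constants that depend at most on the moment bound $\kappa$ introduced below. Throughout, $T\ge4$ and
\[
\nu=\frac{\log p+\log^2T}{T}.
\]

\section{Main results}\label{sec:main}

We observe $X_1,\dots,X_T$ from the $p$-dimensional process
\begin{equation}\label{eq:model}
X_t=\sum_{s\ge0}A_se_{t-s},\qquad A(\theta)=\sum_{s\ge0}A_s\ee^{-\ii s\theta},\qquad \Sigma(\theta)=A(\theta)A(\theta)^\dag .
\end{equation}
The $A_s$ are real $p\times m$ matrices, with $m$ arbitrary and unknown. The shocks $e_{kt}$ are independent across $k$ and $t$, with mean zero, unit variance and fourth moment at most $\kappa$. The usual factor $1/(2\pi)$ is dropped from $\Sigma$. For $1\le q<2$, let $\mc A_q(R)$ be the class of these processes such that
\begin{equation}\label{eq:class}
\Sigma(\theta)\succeq I\ \text{ for all }\theta,\qquad \max_i\sum_{s\ge0}(1+s)^{1/(2-q)}\,|A_{s,i\cdot}|_q\le R,
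\end{equation}
where $A_{s,i\cdot}$ is row $i$ of $A_s$. Any known positive lower bound on the spectrum reduces to this one by rescaling.

The class $\mc A_1(R)$ contains the following models, with $R$ independent of $p$.
\begin{itemize}
\item The low rank plus sparse model of \citet{BF21}, when their bounds on the row sums of the filters hold lag by lag with geometric decay and $S(\theta)\succeq I$.
\item Panels in which each series has its own noise and loads, through such filters, on a bounded number of group shocks. The groups are arbitrary.
\item Autoregressions $Y_t=FY_{t-1}+e_t$ with $\max_i\sum_k|F_{ik}|$ bounded away from one from below, observed with unit noise. Hubs are allowed.
\end{itemize}

For $\Gamma\succeq0$ and $M\succ0$, let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $M^{-1}\Gamma$, and put
\[
d(\Gamma,M)^2=\sum_{k}\big(\sqrt{\lambda_k}-1\big)^2,\qquad \mathrm{kl}(\Gamma,M)=\sum_k(\lambda_k-1-\log\lambda_k).
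\]
The losses of an estimator $\wh\Sigma$ are
\[
\mc L(\wh\Sigma)=\frac1{2\pi p}\int_{-\pi}^{\pi}d\big(\Sigma(\theta),\wh\Sigma(\theta)\big)^2d\theta,\qquad
\mc K(\wh\Sigma)=\frac1{2\pi p}\int_{-\pi}^{\pi}\mathrm{kl}\big(\Sigma(\theta),\wh\Sigma(\theta)\big)d\theta .
\]
The loss $\mc L$ measures how far the filter $\wh\Sigma^{-1/2}$ is from whitening the panel. The loss $\mc K\ge\mc L$ is the excess Whittle risk per series. Both are sensitive to factors: ignoring a single pervasive factor costs a positive constant.

The estimator depends on a budget $\tau\in[1,T]$ and an integer block length $1\le n\le T/2$. Two constants $K\ge2$ and $c_0>0$, depending only on $\kappa$, are fixed in the proof. Set
\[
\Lambda=(K+2)\tau,\qquad \gamma=\frac{c_0}{\tau},\qquad \rho_t=\Big(4\Lambda+\frac{t}{32\log\Lambda}\Big)^{-1},\qquad J=\Big\lfloor\frac T{2n}\Big\rfloor .
\]
With $\theta_j=2\pi j/n$, $j=0,\dots,n-1$, we take the Fourier transform of every second block:
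\[
x_{t,j}=n^{-1/2}\sum_{u=1}^nX_{(2t-1)n+u}\,\ee^{-\ii u\theta_j},\qquad t=1,\dots,J .
\]
Write $\ave_j$ for the average over $j$. For two $n$-tuples of Hermitian matrices let $\langle F,G\rangle=\ave_j\tr(F_jG_j)$. An \emph{atom} is an index $\iota=(i,l,h,\sigma)$ with $1\le i,l\le p$, $0\le h<n$ and $\sigma=\pm1$. It represents a signed link between series $i$ and $l$ at lag $h$, through
\[
E_{\iota,j}=\frac\sigma2\big(\one_i\one_l'\,\ee^{-\ii h\theta_j}+\one_l\one_i'\,\ee^{\ii h\theta_j}\big).
\]
For nonnegative weights $w=(w_\iota)$ put
\[
N(w)=\sum_\iota w_\iota E_\iota,\qquad \deg_i(w)=\frac12\sum_{\iota:\,i_\iota=i}w_\iota+\frac12\sum_{\iota:\,l_\iota=i}w_\iota .
\]
The procedure is the following.
\begin{enumerate}
\item Start from $M_{1,j}=I$ and $w_{1,\iota}=1/(2pn)$.
\item For $t=1,\dots,J$:
\begin{enumerate}
\item Compute $\Theta_{t,j}=M_{t,j}^{-1}$, $z_{t,j}=\Theta_{t,j}x_{t,j}$, and the Whittle score $\wh G_{t,j}=z_{t,j}z_{t,j}^\dag-\Theta_{t,j}$.
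\item With $v_i=\ave_j|(z_{t,j})_i|^2$, let $D_t$ be diagonal with entries $K\tau\min\{1,\gamma(v_i-4)_+\}$.
\item Form $(1-\rho_t)M_{t,j}+\rho_t\{N(w_t)_j+D_t\}$, raise to $1$ its eigenvalues below $1$, and call the result $M_{t+1,j}$.
\item Let $y_\iota$ be $\gamma\langle E_\iota,\wh G_t\rangle$ truncated to $[-1,1]$, and let $w'_\iota=w_{t,\iota}\ee^{y_\iota}$. With $f_i=\max\{1,\deg_i(w')/(2\tau)\}$, set $w_{t+1,\iota}=w'_\iota/\max(f_{i_\iota},f_{l_\iota})$.
\end{enumerate}
\item Return $\wh\Sigma(\theta)=\big(J^{-1}\sum_{t=1}^J\Theta_{t,j}\big)^{-1}$, where $\theta_j$ is the grid point nearest to $\theta$ modulo $2\pi$.
\end{enumerate}
The cost is $O(T)$ eigendecompositions of $p\times p$ matrices and $O(p^2T\log T)$ further operations.

\begin{thm}\label{th:main}
Let $1\le q<2$ and $\nu\le1$. Take $\tau=\nu^{-q/4}$ and $n=\lceil\nu^{-(2-q)/4}\rceil$, and put $\Delta=R^2\nu^{(2-q)/4}$. For every process in $\mc A_q(R)$, we have $\wh\Sigma(\theta)\succeq I$ and:
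\begin{enumerate}
\item $\E\,\mc L(\wh\Sigma)\le C\Delta$ and $\E\,\mc K(\wh\Sigma)\le C\Delta\log(\ee/\nu)$.
\item $\displaystyle \E\,\frac1p\int_{-\pi}^\pi\|\wh\Sigma(\theta)^{-1}-\Sigma(\theta)^{-1}\|_F^2\,d\theta\le C\Delta$.
\item Suppose also that $X_t=\chi_t+\xi_t$, where the two terms are orthogonal at all leads and lags, and their spectral densities satisfy $\rk L(\theta)\le r$ and $\|S(\theta)\|_2\le b$. Let $\wh P(\theta)$ project on the eigenvectors of $\wh\Sigma(\theta)$ with eigenvalues above $4b$. If the filter $\wh P$ is applied to an independent copy of the panel, its output $\wh\chi_t$ estimates the common component of that copy with error
\[
\frac1p\,\E|\wh\chi_t-\chi_t|^2\le Cb\Big(\frac rp+\Delta\Big).
\]
\end{enumerate}
\end{thm}

Parts 1 and 2 involve no rank, degree, incoherence or upper bound on eigenvalues. The dimension enters only through $\log p$, although the shocks have only four moments. In part 3 the estimator does not use $r$, which may exceed $T$, and the factors may be arbitrarily weak.

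\section{Model setup}\label{sec:model}

The general result separates serial from cross-sectional dependence. Let $a_{i,s}=|A_{s,i\cdot}|$.

\begin{Ass}\label{ass:lin}
The process is \eqref{eq:model}, with shocks as described there and $\sum_sa_{i,s}<\infty$ for all $i$.
\end{Ass}
\begin{Ass}\label{ass:floor}
$\Sigma(\theta)\succeq I$ for all $\theta$.
\end{Ass}

Scale and serial dependence are measured by
\[
V=\frac1p\sum_i\Big(\sum_{s\ge0}a_{i,s}\Big)^2,\quad
\omega_n=\frac1p\sum_i\Big(\sum_{s\ge0}a_{i,s}\sqrt{\min(1,s/n)}\Big)^2,\quad
\zeta_n=\frac1p\sum_i\Big(\sum_{s>n}a_{i,s}\Big)^2 .
\]
Note that $p\le\tr\Sigma(\theta)\le pV$. Cross-sectional dependence is measured as follows.

\begin{Def}\label{def}
The process is \emph{$(\tau,\eps)$-compressible} if there is a function $M^*(\theta)\succeq0$ with $\|M^*\|_W\le\tau$ and the following property. For each $\theta$ there are a $p\times m$ matrix $G$ and a matrix $\Xi\succeq0$ such that
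\[
GG^\dag=M^*(\theta)^{1/2}(I+\Xi)M^*(\theta)^{1/2},\qquad \tr\Xi\le\eps p,\qquad \|A(\theta)-G\|_F^2\le\eps p .
\]
\end{Def}

In the main case $G=A(\theta)$, with $M^*$ invertible, this says that $M^*\preceq\Sigma$ and $\tr(M^{*-1}\Sigma)\le(1+\eps)p$. The matrix $M^*$ need not be close to $\Sigma$ entrywise or in spectral norm. The next lemma shows that summable loadings imply compressibility.

\begin{Lemma}\label{lem:struct}
Let $\Psi(\theta)=S(\theta)+B(\theta)\Phi(\theta)B(\theta)^\dag$, where $S(\theta)\succeq0$, $\|S\|_W\le\tau/2$, $B$ is $p\times r$ with $\|B\|_W\le R$, $\Phi(\theta)\succeq I$, and the diagonal entries of $\Phi(\theta)$ are at most $\varphi$. Then there is $M^*(\theta)\succeq0$ with $\|M^*\|_W\le\tau$ such that, at each $\theta$,
\[
\Psi=M^{*1/2}(I+\Xi)M^{*1/2},\qquad \Xi\succeq0,\qquad \tr\Xi\le(\varphi-1)r+2\varphi R^2p/\tau .
\]
If $\Phi=I$, then also $\rk(\Psi-M^*)\le2R^2p/\tau$.
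\end{Lemma}

\begin{Rem}[Rank and sparsity]
Take $S=0$, $\Phi=I$ and $B=A$. Every process satisfying \eqref{eq:sum} is then $(\tau,2R^2/\tau)$-compressible for every $\tau$. Its spectral density is a matrix with absolute row sums at most $\tau$ plus a matrix of rank at most $2R^2p/\tau$. Different values of $\tau$ can give different decompositions, so we do not try to recover a rank or a support.
\end{Rem}

\begin{Rem}[Correlated factors]
The lemma also covers $r=o(p)$ factors with a general spectral density $\Phi(\theta)\succeq I$ with bounded diagonal, together with any idiosyncratic spectrum with summable rows. The cross-spectra of the factors need not be estimable.
\end{Rem}

\section{Consistency}\label{sec:cons}

The map $M\mapsto\mathrm{kl}(\Gamma,M)$ is not convex. Its negative gradient is $M^{-1}\Gamma M^{-1}-M^{-1}$. The following deterministic inequality takes the place of convexity.

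\begin{Lemma}\label{lem:drift}
Let $x,y$ be random vectors with $\E xx^\dag=\Gamma$ and $\E yy^\dag=M^{*1/2}(I+\Xi)M^{*1/2}$, where $M^*\succeq0$ and $\Xi\succeq0$. For every $M\succeq I$,
\[
\tr\big\{(M^{-1}\Gamma M^{-1}-M^{-1})(M^*-M)\big\}\ \ge\ \tfrac14\,d(\Gamma,M)^2-25\,\E|x-y|^2-90\tr\Xi .
\]
\end{Lemma}

Thus moving towards $M^*$ improves any poor fit, however large the eigenvalues of $\Gamma$ are. The weights in step 2(d) learn a direction that is nearly as good, which gives the following bound.

\begin{thm}\label{th:gen}
Under Assumptions \ref{ass:lin} and \ref{ass:floor}, if the process is $(\tau,\eps)$-compressible, the estimator with parameters $(\tau,n)$ satisfies $I\preceq\wh\Sigma(\theta)\preceq\Lambda I$ and
\[
\E\,\mc L(\wh\Sigma)\le C\Big(\eps+\omega_n+\frac1n+\tau\zeta_n+V\tau^2n\,\nu\Big).
\]
Moreover, $\mc K(\wh\Sigma)\le4(\log\Lambda)\,\mc L(\wh\Sigma)$.
\end{thm}

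\begin{coroll}\label{cor:cons}
Consider processes satisfying Assumptions \ref{ass:lin} and \ref{ass:floor}, condition \eqref{eq:sum}, and $\max_i\sum_{s>n}a_{i,s}\le\vartheta_n$ for a fixed sequence $\vartheta_n\to0$. If $\log p=o(T)$, there are choices of $(\tau,n)$ for which $\E\,\mc K(\wh\Sigma)\to0$, uniformly over these processes.
\end{coroll}

\begin{coroll}\label{cor:inv}
Under Assumptions \ref{ass:lin} and \ref{ass:floor},
\[
\frac1{2\pi p}\int_{-\pi}^\pi\|\wh\Sigma(\theta)^{-1}-\Sigma(\theta)^{-1}\|_F^2\,d\theta\le8\,\mc L(\wh\Sigma).
\]
In the setting of part 3 of Theorem \ref{th:main}, $p^{-1}\E|\wh\chi_t-\chi_t|^2\le b\{9r/p+12\,\E\,\mc L(\wh\Sigma)\}$.
\end{coroll}

\begin{Rem}[No lower bound on the spectrum]
Adding simulated standard Gaussian noise to the data enforces Assumption \ref{ass:floor}, and the target becomes $\Sigma+I$. The common component is unchanged. Hence part 3 of Theorem \ref{th:main} holds for the noisy panel without any lower bound on $\Sigma$, with $b+1$ and $R+1$ in place of $b$ and $R$.
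\end{Rem}

\begin{Rem}[Leading eigenvalues]
Since $\wh\Sigma\preceq\Lambda I$, the estimator does not reproduce the size of the largest eigenvalues. They can be restored. Let $\wt\Sigma\succeq0$ be a smoothed periodogram and $\wt L$ its best rank $k$ approximation. Interlacing gives $\mc L(\wh\Sigma+\wt L)\le\mc L(\wh\Sigma)+k/p$, and Weyl's inequality gives
\[
\|\wh\Sigma+\wt L-\Sigma\|_2\le\Lambda+pV/k+2\|\wt\Sigma-\Sigma\|_2 .
\]
Take $k=\lceil\sqrt p\rceil$ and $\tau=o(p)$, with $V$ bounded. Then $\wh\Sigma+\wt L$ is also consistent in the norm $p^{-1}\|\cdot\|_2$, which \citet{BF21} use for pervasive factors, whenever $\wt\Sigma$ is.
\end{Rem}

\section{Optimality}\label{sec:opt}

The lower bounds already hold for Gaussian white noise, that is, $A_s=0$ for $s\ge1$. They apply to all estimators with positive definite values, including randomized ones.

\begin{thm}\label{th:info}
For $p$ larger than an absolute constant and every estimator:
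\begin{enumerate}
\item some Gaussian white noise in $\mc A_1(3)$ has $\E\,\mc L\ge c\min(1,\log p/T)$;
\item some Gaussian white noise with $\Sigma\succeq I$ and $\max_i|A_{0,i\cdot}|_2\le2$ has $\E\,\mc L\ge c\min(1,p/T)$.
\end{enumerate}
\end{thm}

So the growth condition in Corollary \ref{cor:cons} cannot be relaxed, and the range $q<2$ in Theorem \ref{th:main} cannot be extended. For the exponent we use the following standard hypothesis. As is customary, algorithms may use real arithmetic and sample Gaussian and uniform variables exactly.

\begin{Ass}[Planted clique]\label{ass:pc}
Fix $\beta\in(0,1/2)$. Consider testing the random graph $G(N,1/2)$ against the same graph with a clique on $\lfloor N^{1/2-\beta}\rfloor$ uniformly chosen vertices. For every such $\beta$, no randomized polynomial-time test has both error probabilities tending to zero along a subsequence.
\end{Ass}

\begin{thm}\label{th:comp}
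Let $1\le q<2$, $\delta>0$, and $p=\lceil T^\alpha\rceil$ with $\alpha\ge1$. Under Assumption \ref{ass:pc}, every estimator that can be evaluated at a given frequency in polynomial time satisfies, for all large $T$,
\[
\sup\E\,\mc L\ \ge\ T^{-(2-q)/4-\delta},
\]
where the supremum is over Gaussian white noises in $\mc A_q(5)$.
\end{thm}

This matches the exponent of Theorem \ref{th:main} for both losses.

\section{Conclusions}

Absolute summability of each series' response to the shocks, with a spectrum bounded below, suffices to estimate a large spectral density matrix and its inverse when $\log p=o(T)$. It also suffices to extract a common component with more factors than observations. Small rank, sparsity, incoherence and an eigen-gap remain useful for identifying separate components of the spectrum, but these tasks do not require them.

Our losses average over series and frequencies, so they give no guarantee for a single entry. We have not determined the minimax rate when computing time is unrestricted, since Theorems \ref{th:main} and \ref{th:info} only bracket it. The constants are not optimized and the estimator has not been studied numerically.

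\appendix
\section{Proofs}

We use four elementary facts.

\medskip\noindent\textbf{(F1)} \emph{If $\E yy^\dag=\Gamma$, $\E\wt y\wt y^\dag=\wt\Gamma$ and $M\succeq I$, then $|d(\Gamma,M)-d(\wt\Gamma,M)|^2\le\E|y-\wt y|^2$.}

Factor the joint second moment matrix of $M^{-1/2}y$ and $M^{-1/2}\wt y$ as $\binom{Z}{\wt Z}\binom{Z}{\wt Z}^\dag$. Then $\|Z-\wt Z\|_F^2\le\E|y-\wt y|^2$, and the singular values of $Z$ are the $\sqrt{\lambda_k}$. By \citet{Mi60}, the vectors of singular values of $Z$ and $\wt Z$ are at distance at most $\|Z-\wt Z\|_F$.

\medskip\noindent\textbf{(F2)} \emph{We have $d^2\le\mathrm{kl}$. If $\Gamma\succeq I$, $M\preceq\Lambda I$ and $\Lambda\ge4$, then $\mathrm{kl}(\Gamma,M)\le4(\log\Lambda)\,d(\Gamma,M)^2$.}

With $x=\sqrt\lambda$ we have $\lambda-1-\log\lambda=(x-1)^2+2(x-1-\log x)$, and $0\le x-1-\log x\le(x-1)^2/x$. For $x\ge1/2$ this gives the upper bound $5(x-1)^2$. For $1/\Lambda\le\lambda<1/4$ the left side is at most $\log\Lambda\le4(\log\Lambda)(x-1)^2$.

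\medskip\noindent\textbf{(F3)} \emph{Let $M^-$ be $M^{-1}$ with its eigenvalues above $1$ replaced by $1$. If $\Gamma\succeq I$ and $M\succ0$, then $\|M^--\Gamma^{-1}\|_F^2\le8\,d(\Gamma,M)^2$.}

The polar decomposition gives a unitary $U$ with $\|M^{-1/2}\Gamma^{1/2}-U\|_F=d$. Hence $\|M^{-1/2}-U\Gamma^{-1/2}\|_F\le d$. The inequality $\|(Y^\dag Y)^{1/2}-(Z^\dag Z)^{1/2}\|_F\le\sqrt2\|Y-Z\|_F$ of \citet{AY81} yields $\|M^{-1/2}-\Gamma^{-1/2}\|_F\le\sqrt2\,d$. The function $x\mapsto\min(x,1)^2$ is $2$-Lipschitz on $[0,\infty)$, and therefore also on positive semidefinite matrices in Frobenius norm.

\medskip\noindent\textbf{(F4)} \emph{For a finite vector $\mathsf e$ of distinct shocks, complex matrices $Q,Y$ and a vector $y_0$,}
\[
\mathrm{Var}(\mathsf e'Q\mathsf e)\le2\kappa\|Q\|_F^2,\qquad \E|y_0+Y\mathsf e|^4\le C\big(\E|y_0+Y\mathsf e|^2\big)^2 .
\]
The variance equals $\sum_k|Q_{kk}|^2\mathrm{Var}(\mathsf e_k^2)+\sum_{k<l}|Q_{kl}+Q_{lk}|^2$. The second bound follows from the first with $Q=Y^\dag Y$.

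\paragraph{Proof of Lemma \ref{lem:struct}.}
Let $c_k=\sum_{i,s}|B_{s,ik}|$, so that $\sum_kc_k\le pR$. Let $W$ be diagonal with $1/W_k=\max(1,2Rc_k/\tau)$, and set $M^*=S+BWB^\dag$. The absolute sum of the coefficients in row $i$ of $BWB^\dag$ is at most $\sum_kW_kc_k\sum_s|B_{s,ik}|\le\tau/2$. Thus $\|M^*\|_W\le\tau$.

Fix $\theta$. Since $BWB^\dag\preceq M^*$, we can write $BW^{1/2}=M^{*1/2}Q$ with $\|Q\|_2\le1$. Then $\Psi-M^*=B(\Phi-W)B^\dag=M^{*1/2}\Xi M^{*1/2}$, where
\[
\Xi=Q(W^{-1/2}\Phi W^{-1/2}-I)Q^\dag\succeq0 .
\]
Its trace is at most $\sum_k\{\varphi(1+2Rc_k/\tau)-1\}$, which gives the stated bound. If $\Phi=I$, the rank of $\Psi-M^*$ is at most the number of $k$ with $c_k>\tau/(2R)$, hence at most $2R^2p/\tau$. \qed

\paragraph{Proof of Lemma \ref{lem:drift}.}
Let $P=M^{-1/2}M^*M^{-1/2}$, with eigenvalues $\pi_k$ and orthonormal eigenvectors $u_k$. Write $M^{-1/2}M^{*1/2}=P^{1/2}O$ with $O$ unitary. The second moment matrix of $M^{-1/2}y$ is $P+H$, where $H=P^{1/2}O\Xi O^\dag P^{1/2}$. Define
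\[
\beta_k=u_k^\dag O\Xi O^\dag u_k,\quad h_k=u_k^\dag Hu_k=\pi_k\beta_k,\quad c_k=\E|u_k^\dag M^{-1/2}x|^2,\quad e_k=\E|u_k^\dag M^{-1/2}(x-y)|^2 .
\]
Then $\sum\beta_k=\tr\Xi$, $\sum e_k\le\E|x-y|^2$, and $|\sqrt{c_k}-\sqrt{\pi_k+h_k}|\le\sqrt{e_k}$. The left side of the lemma equals
\[
\tr\{(M^{-1/2}\Gamma M^{-1/2}-I)(P-I)\}=\sum_k(c_k-1)(\pi_k-1).
\]
Dropping the index, we claim that
\begin{equation}\label{eq:scalar}
(c-1)(\pi-1)\ge\tfrac12\{(\sqrt\pi-1)^2+h\}-24e-90\beta .
\end{equation}

Suppose first that $\pi\le4$. Put $g=|\sqrt c-\sqrt\pi|$. Then $g^2\le2(e+h)$ and $|c-\pi|\le4g+g^2$, so
\[
(c-1)(\pi-1)\ge(\pi-1)^2-4g|\pi-1|-3g^2\ge\tfrac12(\pi-1)^2-11g^2 .
\]
Since $|\pi-1|\ge|\sqrt\pi-1|$ and $h\le4\beta$, inequality \eqref{eq:scalar} follows.

Suppose now that $\pi>4$, and put $\mu=\pi+h$. The term in braces in \eqref{eq:scalar} is at most $\mu$. If $e>\mu/16$, the left side is at least $-\mu\ge\mu/2-24e$. If $e\le\mu/16$, then $c\ge9\mu/16$ and $c-1\ge5\mu/16$, so the left side is at least $15\mu/16$. This proves \eqref{eq:scalar}.

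Let $Q=\sum_k\{(\sqrt{\pi_k}-1)^2+h_k\}$. Because $\tr(P+H)^{1/2}\ge\tr P^{1/2}$, we have $d(\E yy^\dag,M)^2\le Q$. By (F1), $d(\Gamma,M)^2\le2Q+2\E|x-y|^2$. Summing \eqref{eq:scalar} over $k$ completes the proof. \qed

\paragraph{Proof of Theorem \ref{th:gen}.}
Write $\omega=\omega_n$, $\zeta=\zeta_n$ and $N_t=N(w_t)$.

\medskip\noindent\emph{Step 1: the iterates and the blocks.}
We have $\deg_i(w_1)=1$, and step 2(d) gives $\deg_i(w_t)\le2\tau$ for all $t$. The Hermitian matrix $N_{t,j}$ has absolute row sums at most $2\tau$, so $\|N_{t,j}+D_t\|_2\le\Lambda$. By induction $I\preceq M_{t,j}\preceq\Lambda I$, and the same holds for $\wh\Sigma$. The claim on $\mc K$ now follows from (F2).

Let $\E_t$ be the conditional expectation given the shocks up to date $2(t-1)n$. These shocks determine $M_t$ and $w_t$. Define $\wt e_{t,j}$ as $x_{t,j}$, with $e$ in place of $X$. Then $\E_t\wt e_{t,j}\wt e_{t,j}^\dag=I_m$. Put
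\[
r_{t,j}=x_{t,j}-A(\theta_j)\wt e_{t,j}=n^{-1/2}\sum_{s}A_s\ee^{-\ii s\theta_j}\Big(\sum_{u=1-s}^{n-s}-\sum_{u=1}^n\Big)e_{(2t-1)n+u}\,\ee^{-\ii u\theta_j}.
\]
The difference of sums has $2\min(s,n)$ terms. The vector $\mu_{t,j}=\E_tx_{t,j}$ involves only lags $s>n$. Minkowski's inequality in each coordinate therefore gives
\begin{equation}\label{eq:leak}
\E|r_{t,j}|^2\le2p\omega,\qquad \E|\mu_{t,j}|^2\le p\zeta .
\end{equation}
The matrix $\Gamma_j=\E x_{t,j}x_{t,j}^\dag$ is a Fej\'er average of $\Sigma$. It does not depend on $t$, and it satisfies $\Gamma_j\succeq I$ and $\tr\Gamma_j\le pV$. Define
\[
G_{t,j}=\Theta_{t,j}\Gamma_j\Theta_{t,j}-\Theta_{t,j},\qquad \ell_t=\ave_jd(\Gamma_j,M_{t,j})^2 .
\]
Let $M^*$ be as in Definition \ref{def}, viewed as the tuple $(M^*(\theta_j))_j$. Apply Lemma \ref{lem:drift} with $x=x_{t,j}$ and $y=G\wt e_{t,j}$, where $G$ is the matrix of Definition \ref{def} at $\theta_j$. Here $\E|x-y|^2\le4p\omega+2p\eps$. The lemma holds for every $M\succeq I$, so for every realization of $M_t$,
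\begin{equation}\label{eq:A}
\langle G_t,M^*-M_t\rangle\ge\ell_t/4-Cp(\eps+\omega).
\end{equation}

\medskip\noindent\emph{Step 2: descent.}
Let $\Phi_t=\ave_j\mathrm{kl}(\Gamma_j,M_{t,j})$. Then $\Phi_1\le pV$, and $0\le\Phi_t\le4(\log\Lambda)\ell_t$ by (F2). Fix $t,j$ and drop these indices. The increment $H=\rho_t(N+D-M)$ has $\|H\|_2\le2\Lambda\rho_t\le1/2$. Hence $M+H\succeq I/2$ and
\[
(M+H)^{-1}=\Theta-\Theta H\Theta+\Theta H(M+H)^{-1}H\Theta\preceq\Theta-\Theta H\Theta+2\|H\|_2^2I .
\]
By concavity, $\log\det(M+H)\le\log\det M+\tr(\Theta H)$.

Raising eigenvalues to $1$ cannot increase $\mathrm{kl}(\Gamma,\cdot)$. Indeed, up to a constant, an eigenpair $(\lambda,u)$ contributes $u^\dag\Gamma u/\lambda+\log\lambda$, which decreases on $(0,1]$ because $u^\dag\Gamma u\ge1$. Therefore
\[
\Phi_{t+1}\le\Phi_t-\rho_t\langle G_t,N_t+D_t-M_t\rangle+8\Lambda^2\rho_t^2pV .
\]
Divide by $\rho_t$ and sum by parts. Since $1/\rho_0=4\Lambda$, $1/\rho_t-1/\rho_{t-1}=1/(32\log\Lambda)$ and $\sum_{t=1}^J\rho_t\le C\log^2T$,
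\begin{equation}\label{eq:B}
\sum_{t=1}^J\langle G_t,N_t+D_t-M_t\rangle\le\frac18\sum_{t=1}^J\ell_t+CpV\tau^2\log^2T .
\end{equation}

\medskip\noindent\emph{Step 3: regret of the weights.}
Let $M^*_s$ be the Fourier coefficients of $M^*$, and set
\[
w^*_{(i,l,h,\sigma)}=\sum_{s\equiv h\ (\mathrm{mod}\ n)}(\sigma M^*_{s,il})_+ .
\]
Since $M^*$ is Hermitian, $N(w^*)=M^*$, $\deg_i(w^*)\le\tau$ and $w^*_\iota\le\tau$. Put
\[
\mc D(w)=\sum_\iota\{w^*_\iota\log(w^*_\iota/w_\iota)-w^*_\iota+w_\iota\}\ge0 .
\]
Then $\mc D(w_1)\le p\tau\log(2pn\tau)+p$.

The normalization in step 2(d) does not increase $\mc D$. To see this, use $\log\max(f_i,f_l)\le\log f_i+\log f_l$ and $1/\max(f_i,f_l)\le(1/f_i+1/f_l)/2$. As $\deg_i(w')=2\tau f_i$ whenever $f_i>1$,
\[
\mc D(w_{t+1})-\mc D(w')\le\sum_i\big\{2\deg_i(w^*)\log f_i-\deg_i(w')(1-1/f_i)\big\}\le2\tau\sum_i(\log f_i-f_i+1)\le0 .
\]

Let $g_\iota=\langle E_\iota,\wh G_t\rangle$ and $\eta(x)=\min(|x|,x^2)$. We have $\ee^{y_\iota}\le1+y_\iota+y_\iota^2$. Both $y_\iota^2$ and $|\gamma g_\iota-y_\iota|$ are at most $\eta(\gamma g_\iota)$. Insert these bounds in the identity $\mc D(w')-\mc D(w_t)=\sum_\iota\{w_{t,\iota}(\ee^{y_\iota}-1)-w^*_\iota y_\iota\}$ to obtain
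\begin{equation}\label{eq:regret}
\langle\wh G_t,M^*-N_t\rangle\le\frac{\mc D(w_t)-\mc D(w_{t+1})}{\gamma}+\mc R_t,\qquad \mc R_t=\frac2\gamma\sum_\iota(w_{t,\iota}+w^*_\iota)\,\eta(\gamma g_\iota).
\end{equation}

\medskip\noindent\emph{Step 4: the remainder $\mc R_t$.}
Fix $t$ and drop it from the notation. We compare $z_j$ with a vector whose conditional covariance is exactly $\Theta_j$. Let
\[
F_j=\Theta_j^{1/2}\Sigma(\theta_j)\Theta_j^{1/2},\qquad U_j=F_j^{-1/2}\Theta_j^{1/2}A(\theta_j),\qquad z_j^\circ=\Theta_j^{1/2}U_j\wt e_j .
\]
Then $U_jU_j^\dag=I$ and $\E_tz_j^\circ z_j^{\circ\dag}=\Theta_j$. Also $z_j-z_j^\circ=\Theta_jr_j+\Theta_j^{1/2}(F_j^{1/2}-I)U_j\wt e_j$. Define
\[
\delta_i=\ave_j|(z_j-z_j^\circ)_i|^2,\qquad \bar\delta_i=\E_t\delta_i,\qquad s_i=\ave_j|(z_j^\circ)_i|^2,\qquad u_i=(s_i-2)_+ .
\]
We have $\E_t|z_j-z_j^\circ|^2\le2\E_t|r_j|^2+2d(\Sigma(\theta_j),M_j)^2$. By (F1) and \eqref{eq:leak}, $d(\Sigma(\theta_j),M_j)^2\le2d(\Gamma_j,M_j)^2+4p\omega$. Hence
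\begin{equation}\label{eq:self}
\E\sum_i\bar\delta_i\le4\,\E\ell_t+12p\omega .
\end{equation}

Let $\mathsf e$ collect the $mn$ shocks of the current block. The Fourier transform is unitary and $\|\Theta_j^{1/2}U_j\|_2\le1$. So $((z_j^\circ)_i)_{j}=Y_i\mathsf e$, where $Y_i$ has $n$ rows and $\|Y_i\|_2\le1$. It follows that
\[
\ave_j\overline{(z_j^\circ)_i}\,(z_j^\circ)_l\,\ee^{-\ii h\theta_j}=\mathsf e'Q\mathsf e,
\]
where $Q$ has rank at most $n$ and spectral norm at most $1/n$. By (F4), this form has conditional variance at most $2\kappa/n$. The variable $g_\iota^\circ=\langle E_\iota,z^\circ z^{\circ\dag}-\Theta\rangle$ is, up to sign, its centered real part, and $s_i$ is the case $l=i$, $h=0$. Since $\E_ts_i\le1$, both $u_i$ and $u_i^2$ are at most $(s_i-\E_ts_i)^2$. Thus
\begin{equation}\label{eq:var}
\E_t(g_\iota^\circ)^2\le2\kappa/n,\qquad \E_tu_i\le2\kappa/n,\qquad \E_tu_i^2\le2\kappa/n .
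\end{equation}

For $\iota=(i,l,h,\sigma)$, the Cauchy--Schwarz inequality gives $|g_\iota-g_\iota^\circ|\le\sqrt{\delta_i\delta_l}+\sqrt{\delta_is_l}+\sqrt{s_i\delta_l}$. Using $s_i\le2+u_i$,
\[
|g_\iota|\le|g_\iota^\circ|+\sqrt{2\delta_i}+\sqrt{2\delta_l}+(u_i+u_l)/2+\delta_i+\delta_l .
\]
The function $\eta$ satisfies $\eta(x_1+\dots+x_k)\le k^2\sum_a\eta(x_a)$. By (F4), $\E_t\delta_i^2\le C\bar\delta_i^2$, so $\E_t\eta(\gamma\delta_i)\le C\eta(\gamma\bar\delta_i)$. For the other terms we use $\eta(x)\le x^2$ and \eqref{eq:var}. This gives
\[
\E_t\eta(\gamma g_\iota)\le C\gamma^2(1/n+\bar\delta_i+\bar\delta_l)+C\eta(\gamma\bar\delta_i)+C\eta(\gamma\bar\delta_l).
\]
Now sum over the atoms, using $\deg_i(w_t+w^*)\le3\tau$ and $\gamma\tau=c_0$:
\begin{equation}\label{eq:R}
\E_t\mc R_t\le C_1c_0\Big(\frac pn+\sum_i\bar\delta_i\Big)+\sum_i\psi_i,\qquad \psi_i=C_1\tau\bar\delta_i\min(1,\gamma\bar\delta_i).
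\end{equation}
The constant $C_1$ depends on $\kappa$, but not on $K$ or $c_0$.

\medskip\noindent\emph{Step 5: the diagonal term offsets $\psi_i$.}
Let $\bar G_t=\E_t\wh G_t$ and $\bar v_i=\E_tv_i$. Then
\[
\E_t\langle\bar G_t,D_t\rangle=\sum_i\phi_i,\qquad \phi_i=(\bar v_i-\ave_j\Theta_{j,ii})\,\E_tD_{t,ii},
\]
where $0\le\ave_j\Theta_{j,ii}\le1$.

Suppose $\bar\delta_i\ge36$. By the triangle inequality $\sqrt{\bar v_i}\ge\sqrt{\bar\delta_i}-1$, so $\bar v_i\ge25\bar\delta_i/36$. Hence $\bar v_i-1\ge2\bar\delta_i/3$ and $\bar v_i/2-4\ge\bar\delta_i/5$. By (F4) and the Paley--Zygmund inequality, the event $v_i\ge\bar v_i/2$ has conditional probability at least some $c_1=c_1(\kappa)>0$. Therefore
\[
\phi_i\ge(c_1K/8)\,\tau\bar\delta_i\min(1,\gamma\bar\delta_i).
\]
We fix $K=\max(2,8C_1/c_1)$, so that $\phi_i\ge\psi_i$.

Suppose $\bar\delta_i<36$. Then $\psi_i\le36C_1c_0\bar\delta_i$. Since $v_i\le2\delta_i+2s_i$, we have $(v_i-4)_+\le2\delta_i+2u_i$. So $\phi_i\ge-\E_tD_{t,ii}\ge-2Kc_0(\bar\delta_i+2\kappa/n)$.

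Combining the two cases with \eqref{eq:R}, we find $C_2=C_2(\kappa)$, not depending on $c_0$, such that
\[
\E_t\{\mc R_t-\langle\bar G_t,D_t\rangle\}\le C_2c_0\Big(\frac pn+\sum_i\bar\delta_i\Big).
\]
We fix $c_0=1/(64C_2)$. By \eqref{eq:self}, the right side has expectation at most $\E\ell_t/16+p(\omega+1/n)$.

The vector $x_j-\mu_j$ is centered and independent of the past, so $\bar G_{t,j}-G_{t,j}=\Theta_j(\mu_j\mu_j^\dag-\E\mu_j\mu_j^\dag)\Theta_j$. Since $\|M^*_j-N_{t,j}-D_t\|_2\le2\Lambda$, \eqref{eq:leak} gives
\[
\E|\langle\bar G_t-G_t,M^*-N_t-D_t\rangle|\le4\Lambda p\zeta .
\]
Also $\E\langle\bar G_t,M^*-N_t\rangle=\E\langle\wh G_t,M^*-N_t\rangle$. Summing \eqref{eq:regret} over $t$, we conclude that
\begin{equation}\label{eq:C}
\sum_{t=1}^J\E\langle G_t,M^*-N_t-D_t\rangle\le\frac1{16}\sum_{t=1}^J\E\ell_t+CJp\Big(\omega+\frac1n+\tau\zeta\Big)+Cp\tau^2\log(pT).
\end{equation}

\medskip\noindent\emph{Step 6: conclusion.}
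Add \eqref{eq:C} to the expectation of \eqref{eq:B}, and compare with \eqref{eq:A}. The $\ell_t$ are bounded, $\frac14-\frac18-\frac1{16}>0$, and $J\ge T/(4n)$. Hence
\[
\frac1{pJ}\sum_{t=1}^J\E\ell_t\le C\Big(\eps+\omega+\frac1n+\tau\zeta+V\tau^2n\nu\Big).
\]
The function $\Theta\mapsto d(\Gamma,\Theta^{-1})^2=\tr(\Theta\Gamma)-2\tr(\Gamma^{1/2}\Theta\Gamma^{1/2})^{1/2}+p$ is convex. So $\ave_jd(\Gamma_j,\wh\Sigma(\theta_j))^2\le J^{-1}\sum_t\ell_t$.

Finally, let $|\theta-\theta_j|\le\pi/n$. Then $|\ee^{-\ii s\theta}-\ee^{-\ii s\theta_j}|\le\pi\sqrt{\min(1,s/n)}$, so $\|A(\theta)-A(\theta_j)\|_F^2\le\pi^2p\omega$. Applying (F1) to $x_{t,j}$ and $A(\theta)\wt e_{t,j}$ gives
\[
d(\Sigma(\theta),\wh\Sigma(\theta_j))^2\le2\,d(\Gamma_j,\wh\Sigma(\theta_j))^2+Cp\omega .
\]
Integration over $\theta$ completes the proof. \qed

\paragraph{Proof of Corollary \ref{cor:cons}.}
Lemma \ref{lem:struct} gives $\eps=2R^2/\tau$. Moreover $V\le R^2$, $\zeta_n\le\vartheta_n^2$ and $\omega_n\le(Rn^{-1/4}+\vartheta_{\lfloor\sqrt n\rfloor})^2$. Since $\nu\to0$, we may take $n=\lceil\nu^{-1/2}\rceil$. Then $\omega_n$, $1/n$, $\zeta_n$ and $n\nu$ all tend to zero. If $\tau\to\infty$ slowly enough, the bound of Theorem \ref{th:gen} still tends to zero after multiplication by $\log\Lambda$. \qed

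\paragraph{Proof of Corollary \ref{cor:inv}.}
The first claim is (F3), because $\wh\Sigma\succeq I$. For the second, orthogonality shows that the mean squared error given $\wh P$ is the average over $\theta$ of $\tr\{(I-\wh P)L\}+\tr(\wh PS)$. Fix $\theta$. Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $\wh\Sigma^{-1}\Sigma$, and let $d=d(\Sigma,\wh\Sigma)$.

We have $I-\wh P\preceq4b\wh\Sigma^{-1}$, $L\preceq\Sigma$ and $\rk L\le r$. Using $\lambda\le2+2(\sqrt\lambda-1)^2$,
\[
\tr\{(I-\wh P)L\}\le4b\sum_{k\le r}\lambda_k\le8b(r+d^2).
\]
The intersection of the range of $\wh P$ with the kernel of $L$ has dimension at least $\rk\wh P-r$. On it, $u^\dag\Sigma u\le b|u|^2\le u^\dag\wh\Sigma u/4$. By the minimax principle, at least $\rk\wh P-r$ of the $\lambda_k$ are at most $1/4$, and each of them contributes at least $1/4$ to $d^2$. Hence $\tr(\wh PS)\le b\rk\wh P\le b(r+4d^2)$. Adding the two bounds gives the claim. \qed

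\paragraph{Proof of Theorem \ref{th:main}.}
Put $\lambda=\tau^{-1/q}=\nu^{1/4}$. Let $B_s$ keep the entries of $A_s$ with $|A_{s,ik}|>\lambda|A_{s,i\cdot}|_q$, and set the others to zero. Then
\[
|B_{s,i\cdot}|_1\le\lambda^{1-q}|A_{s,i\cdot}|_q,\qquad |A_{s,i\cdot}-B_{s,i\cdot}|_2\le\lambda^{1-q/2}|A_{s,i\cdot}|_q .
\]
So $\|B\|_W\le R\lambda^{1-q}$ and $\|A(\theta)-B(\theta)\|_F^2\le pR^2\lambda^{2-q}$. Apply Lemma \ref{lem:struct} to $BB^\dag$ and take $G=B(\theta)$. The process is $(\tau,\eps)$-compressible with $\eps=2R^2\lambda^{2-q}=2\Delta$.

By \eqref{eq:class}, $1\le V\le R^2$, $\omega_n\le R^2/n\le\Delta$, and $\tau\zeta_n\le\tau R^2n^{-2/(2-q)}\le\Delta$. Also $V\tau^2n\nu\le2\Delta$. Since $1/T\le\nu\le1$, the parameters satisfy $1\le\tau\le T$ and $n\le T/2$. Theorem \ref{th:gen} gives part 1, and Corollary \ref{cor:inv} gives parts 2 and 3. \qed

\paragraph{Proof of Theorem \ref{th:info}.}
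Given an estimator, draw $\theta$ uniformly and put $\wh\Theta=\mathrm{Re}\,\wh\Sigma(\theta)^-$. For white noise with $\Sigma\succeq I$, (F3) gives
\begin{equation}\label{eq:red}
\E\|\wh\Theta-\Sigma^{-1}\|_F^2\le8p\,\E\,\mc L .
\end{equation}
Consider $\mc N$ real symmetric matrices $W$ with $\|W\|_2\le1$ and pairwise squared Frobenius distances at least $cp$. Let $\Sigma_W=2I+aW$ with $0<a\le1$. The inverses have pairwise squared distances at least $ca^2p$. The Kullback--Leibler divergences between the samples are at most $CTa^2p$. Take $a^2$ to be a small multiple of $\min\{1,\log\mc N/(pT)\}$. Fano's inequality and \eqref{eq:red} then give $\max_W\E\,\mc L\ge ca^2$.

For part 1, let $W$ range over the adjacency matrices of perfect matchings between two fixed sets of $k=\lfloor p/2\rfloor$ series. At most $k!/\lceil k/2\rceil!$ matchings share at least $k/2$ edges with a given one. A greedy choice therefore gives $\mc N\ge\lceil k/2\rceil!$, so $\log\mc N\ge cp\log p$. The matrix $\Sigma_W$ is generated by one shock per series, with loading at most $\sqrt2$, and one shock per edge, with loading $\sqrt a$ on both ends. This process is in $\mc A_1(3)$.

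For part 2, there are $\exp(cp^2)$ orthogonal projections of rank $\lfloor p/2\rfloor$ with the required separation \citep{Sz82}. Take these as $W$, with $A_0=\Sigma_W^{1/2}$. \qed

\paragraph{Proof of Theorem \ref{th:comp}.}
We may assume $\delta<1$. Suppose that the worst case risk is below $\eps_0=T^{-(2-q)/4-\delta}$ for infinitely many $T$. Along these $T$ we build a test for a planted clique of size $k_0=\lfloor(3T)^{1/2-\beta}\rfloor$ on $3T$ vertices, with $\beta=\delta/5$. Below, ``whp'' means with probability tending to one.

\medskip\noindent\emph{Step 1: from a graph to one factor.}
Take the $T\times2T$ block of the adjacency matrix between the first $T$ vertices and the others. Under the alternative it contains a $k\times k'$ block of ones, with $k'=k_0-k$, and $k_0/4\le k\le k_0/2$ whp. We condition on such a $k$.

Let $\mu=1/\log T$, and let $\phi$ be the standard normal density. Let $f_1$ be the $N(\mu,1)$ density conditioned on $(-\infty,(\log T)/4]$. For large $T$ we have $f_1\le2\phi$, so $f_0=2\phi-f_1$ is a density. Replace each entry $b\in\{0,1\}$ by a draw from $f_b$, using rejection sampling. Fair bits become exactly $N(0,1)$. Planted ones become $N(\mu,1)$, up to a total variation error $o(T^{-2})$ each.

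Append $p-T$ rows of standard noise, permute the rows and flip their signs at random, and multiply on the right by a Haar orthogonal matrix. Next draw $\chi^2$ with $2T$ degrees of freedom, multiply the matrix by $\varrho=\min(1,\chi/\sqrt{8T})$, and add independent $N(0,1-\varrho^2)$ noise to every entry.

Under the null, the $2T$ columns are now independent $N(0,I)$. Under the alternative, recall that $\chi$ times a uniform unit vector is standard Gaussian, and that $\chi\le\sqrt{8T}$ whp. Up to total variation $o(1)$, the columns are therefore independent $N(0,I+\lambda vv')$ given $v$. Here $v$ is uniform among the vectors with $k$ entries $\pm k^{-1/2}$ and zeros elsewhere, and
\[
\lambda=\frac{\mu^2kk'}{8T}=T^{-2\beta+o(1)},\qquad a:=\sqrt{\lambda/k}=T^{-1/4-\beta/2+o(1)} .
\]

\medskip\noindent\emph{Step 2: the test.}
Do the following for each integer $k\in[k_0/4,k_0/2]$, with the corresponding $\lambda$ and $a$. Let $r=\lceil a^{-q}p/k\rceil$, and draw independent $v_2,\dots,v_r$ from the law of $v$. To each of the first $T$ columns add independent $N(0,\lambda\sum_{l\ge2}v_lv_l')$ noise. Run the estimator on these columns and form $\wh\Theta$ as in \eqref{eq:red}.

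Put $\Theta_0=(I+\lambda\sum_{l\ge2}v_lv_l')^{-1}$, and let $y_1,\dots,y_p$ be the columns of $\Theta_0-\wh\Theta$. Reject if, for some $k$ and some $y_i\ne0$, the last $T$ data columns have sample second moment above $1+T^{-1/2}\log T$ in the direction $y_i/|y_i|$. This takes polynomial time. Under the null, the last $T$ columns are standard Gaussian and independent of the $y_i$. The rejection probability is then at most $pT\exp(-c\log^2T)\to0$.

\medskip\noindent\emph{Step 3: power.}
Take the correct $k$. Put $v_1=v$ and $U=(v_1,\dots,v_r)$. Given $U$, the estimator receives Gaussian white noise with $A_0=(I,\sqrt\lambda U)$ and $\Sigma=I+\lambda UU'$. Let $n_i$ be the number of nonzeros in row $i$ of $U$, and let
\[
\Omega=\{\max_in_i\le4a^{-q},\ \ \lambda\|U\|_2^2\le1\}.
\]
Each $n_i$ is binomial with mean in $[a^{-q},2a^{-q}]$, so the first condition holds whp. The matrix $\lambda UU'$ is a sum of independent positive semidefinite matrices of norm $\lambda$, with mean $\bar\mu I$, where $\bar\mu=\lambda r/p\le2a^{2-q}\to0$. By the matrix Chernoff bound \citep{Tr12}, its norm exceeds $1$ with probability at most $p(\ee\bar\mu)^{1/\lambda}\to0$. So $\Omega$ holds whp.

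On $\Omega$ we have $|A_{0,i\cdot}|_q^q=1+a^qn_i\le5$, so the process is in $\mc A_q(5)$. By \eqref{eq:red}, $Z=\wh\Theta-\Sigma^{-1}$ satisfies $\E(\|Z\|_F^2;\Omega)\le8p\eps_0$. The joint law of $(U,Z)$ and the event $\Omega$ are invariant under permutations of the columns of $U$. Writing $\mc S$ for the support of $v$, we obtain
\begin{align*}
\E(|Zv|^2;\Omega)&=r^{-1}\E(\|ZU\|_F^2;\Omega)\le\frac{8p\eps_0}{\lambda r}\le\frac{8\eps_0}{a^{2-q}}\le T^{-9\beta/2+o(1)}=o(\lambda^2),\\
\E\Big(\sum_{i\in\mc S}|Z\one_i|^2;\Omega\Big)&=r^{-1}\E\Big(\sum_in_i|Z\one_i|^2;\Omega\Big)\le32k\eps_0 .
\end{align*}

Next, $\Theta_0-\Sigma^{-1}=\lambda\Theta_0vv'\Theta_0/(1+\lambda v'\Theta_0v)$, which has Frobenius norm at most $\lambda$. Since $v$ is independent of $\Theta_0$, we have $\E\,v'(I-\Theta_0)v\le\bar\mu\to0$. Hence $v'(\Theta_0-\Sigma^{-1})v\ge\lambda/2$ whp. By Markov's inequality and the two bounds above, whp
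\[
\sum_{i\in\mc S}(v'y_i)^2\ge\{v'(\Theta_0-\wh\Theta)v\}^2\ge\frac{\lambda^2}{16},\qquad \sum_{i\in\mc S}|y_i|^2\le2\lambda^2+2k\eps_0\log T .
\]
For some $i$, the variance of the last $T$ columns in the direction $y_i/|y_i|$ is therefore at least
\[
1+\frac{\lambda^3}{32(\lambda^2+k\eps_0\log T)}\ \ge\ 1+\min\big\{T^{-2\beta},\,T^{-1/2+(2-q)/4}\big\}\,T^{-o(1)} .
\]
The excess over $1$ is larger than $T^{-1/2}$ by a positive power of $T$. Given $v$, these columns are independent of the $y_i$, so the test rejects whp. This contradicts Assumption \ref{ass:pc}. \qed

\end{document}
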